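\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{problem}[definition]{Problem}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\newcommand{\ltd}{L^2(\R^d)}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}

\title[The discretization barrier and its converse]{The discretization barrier in STFT phase retrieval and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
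Grohs and Liehr showed that spectrogram samples on a lattice, or on equidistant parallel lines, never determine all signals in $L^2(\R)$ up to a global phase, whatever the window. We extend this barrier to equidistant parallel hyperplanes in $\R^{2d}$ with finitely many arbitrary points adjoined. We then prove that it is the only barrier among periodic sets with a sufficiently fine period lattice: every other such set gives uniqueness in $\ltd$ for the Gaussian window, and for its products with polynomials of a given degree. In particular, two translates of a fine lattice give uniqueness if and only if their offset is totally irrational. It follows that the least number of windows for phase retrieval on a lattice is two, in every dimension. The best previous bound, for $d=1$, was four.
\end{abstract}

\maketitle

\section{Introduction}

The short-time Fourier transform (STFT) of $f\in\ltd$ with respect to a window $g\in\ltd$ is
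$$
V_gf(x,\omega)=\int_{\R^d}f(t)\overline{g(t-x)}e^{-2\pi i\omega\cdot t}\,dt .
$$
In ptychography and related imaging methods one measures only the spectrogram $|V_gf|$, and only on a discrete set $\cS\subset\R^{2d}$. For $d=1$, Grohs and Liehr \cite{GL22} proved that such data fail to determine all signals, for every window, when $\cS$ is a shifted lattice or lies on equidistant parallel lines. The known theorems that recover all of $L^2$ from discrete samples avoid this barrier by using non-periodic sets \cite{DGLT,GL25,GLRfock} or at least four windows \cite{GLRmulti,SZ}. This leaves open whether the obstruction is periodicity itself or something more special. We show that
\begin{center}
\emph{for periodic sets with a fine period lattice,\\ equidistant parallel hyperplanes are the only obstruction.}
\end{center}

\subsection{Main results}
We write $f\sim h$ if $f=ch$ for some $c\in\C$ with $|c|=1$, and we use the terminology of \cite{GL22}.

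\begin{definition}
Let $g\in\ltd$ and $\cS\subseteq\R^{2d}$. We call $(g,\cS)$ a uniqueness pair if any $f,h\in\ltd$ with $|V_gf|=|V_gh|$ on $\cS$ satisfy $f\sim h$.
\end{definition}

A \emph{set of shifted parallel hyperplanes} is a set $\{\zeta\in\R^{2d}:v\cdot(\zeta-\zeta_0)\in\Z\}$ with $v\ne0$. Every shifted lattice lies in such a set: take for $v$ a nonzero vector of the dual lattice. Our first result strengthens the barrier.

\begin{theorem}\label{thm:barrier}
Let $g\in\ltd$. If all but finitely many points of $\cS\subset\R^{2d}$ lie in a set of shifted parallel hyperplanes, then $(g,\cS)$ is not a uniqueness pair.
\end{theorem}

This contains \cite[Theorems 1.2 and 1.3]{GL22} and covers every lattice in every dimension. It also answers \cite[Problem 4.4]{GL22} in the negative: no lattice can be repaired by adjoining finitely many points.

The main result of the paper is the converse. A set $\cS$ is \emph{$\cL$-periodic} if $\cS+\cL=\cS$. The covering radius of a lattice is $\rad(\cL)=\sup_\zeta\operatorname{dist}(\zeta,\cL)$. Let $\mathcal G_k$ be the set of windows $p(t)e^{-\pi|t|^2}$, where $p$ is a nonzero complex polynomial of degree at most $k$.

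\begin{theorem}\label{thm:main}
For every $d\ge1$ there is $c_d>0$ with the following property. Let $k\ge0$, $g\in\mathcal G_k$, and let $\cL\subset\R^{2d}$ be a lattice with $\rad(\cL)\le c_d/\sqrt{k+1}$. Let $\cS$ be $\cL$-periodic, and let $\cS'$ differ from $\cS$ in finitely many points. Then the following are equivalent.
\begin{enumerate}
\item $\cS$ is not contained in a set of shifted parallel hyperplanes.
\item $(g,\cS')$ is a uniqueness pair.
\item $(g',\cS')$ is a uniqueness pair for some $g'\in\ltd$.
\end{enumerate}
\end{theorem}

The smallest case not excluded by the barrier is that of two cosets.

\begin{theorem}\label{thm:two}
Let $g$ and $\cL=L\Z^{2d}$ be as in Theorem \ref{thm:main}, and let $a=Ly$ with $y\in\R^{2d}$. Then $(g,\cL\cup(a+\cL))$ is a uniqueness pair if and only if $1,y_1,\dots,y_{2d}$ are linearly independent over $\Q$.
\end{theorem}

No Diophantine condition is needed. For example, for all small $\delta>0$ the Gaussian spectrogram on
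$$
\delta\Z^2\ \cup\ \delta\big((\sqrt2,\sqrt3)+\Z^2\big)
$$
determines every $f\in L^2(\R)$ up to a global phase. A second coset is equivalent to a second window, so we obtain the following.

\begin{corollary}\label{cor:windows}
In every dimension, the least number of windows whose spectrograms on a common lattice determine every $f\in\ltd$ up to a global phase is two. One can take a Gaussian and one time-frequency shift of it.
\end{corollary}

\subsection{Outline}
Section \ref{sec:prelim} introduces polyanalytic functions and exponential polynomials. Section \ref{sec:main} contains the proofs. The idea behind Theorem \ref{thm:main} is as follows. Two signals with equal samples produce a quotient $U/V$ that is real on $\cS$. Reality on one coset allows us to approximate $U/V$ very well by quotients of exponential polynomials. Read as functions on a torus, these quotients converge almost everywhere. Each coset gives the limit a reflection symmetry, and two reflections compose to a translation. Condition (1) supplies enough translations to force $U/V$ to be real everywhere. Section \ref{sec:conclusion} compares the results with earlier work and lists open problems.

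\section{Preliminaries on polyanalytic functions and exponential polynomials}\label{sec:prelim}

\subsection{Basic operations}\label{sec:basic}
For $\zeta=(x,\omega)$ put $\rho(\zeta)f(t)=e^{-\pi ix\cdot\omega+2\pi i\omega\cdot t}f(t-x)$, and let $\cR f(t)=f(-t)$. Then $|V_gf(\zeta)|=|\langle f,\rho(\zeta)g\rangle|$. With $[\zeta,\zeta']=x'\cdot\omega-x\cdot\omega'$ we have
$$
\rho(\zeta)\rho(\zeta')=e^{\pi i[\zeta,\zeta']}\rho(\zeta+\zeta'),\qquad \rho(\zeta)^*=\rho(-\zeta)=\cR\rho(\zeta)\cR .
$$
In particular, $\rho(\zeta)\cR$ is self-adjoint. This is the usual explanation for the reality of the Wigner distribution \cite{Royer}.

If $V_gg\neq0$ almost everywhere, then $(g,\R^{2d})$ is a uniqueness pair \cite[Section 4]{GKR}. This applies to every $g\in\mathcal G_k$, since $V_gg$ is then a nonzero polynomial times a zero-free function.

\subsection{Polyanalytic functions}
For $z,w\in\C^d$ let $z\cdot w=\sum z_lw_l$. Let $\cO_m$ be the space of functions
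$$
G(z)=\sum_{|\beta|\le m}G_\beta(z)\bar z^\beta,\qquad G_\beta\text{ entire on }\C^d .
$$
The $G_\beta$ are determined by $G$, and we write $G(z,w)=\sum_\beta G_\beta(z)w^\beta$. For $\sigma>0$ put
$$
\|G\|_\sigma=\sum_\beta\ \sup_z|G_\beta(z)|e^{-\sigma|z|^2}.
$$
This quantity decreases in $\sigma$. Let $G^{[N]}$ be obtained by replacing each $G_\beta$ with its Taylor polynomial of degree $N$ at the origin.

\begin{lemma}\label{lem:norms}
The following hold.
\begin{enumerate}
\item $\|FG\|_{\sigma+\sigma'}\le\|F\|_\sigma\|G\|_{\sigma'}$.
\item If $G\in\cO_m$ and $\sigma'>\sigma$, then $\|G(\cdot-a)\|_{\sigma'}\le C\|G\|_\sigma$, with $C$ independent of $G$.
\item If $\kappa\ge2$, then $\|G-G^{[N]}\|_{\kappa^2\sigma}\le\kappa^{-N}\|G\|_\sigma$.
\item For $g\in\mathcal G_k$ and $f\in\ltd$ there is $F\in\cO_k$ with $\|F\|_\sigma<\infty$ for all $\sigma>\pi/2$ and
$|V_gf(x,\omega)|=|F(z)|e^{-\pi|z|^2/2}$, where $z=x-i\omega$.
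\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from the definition. For (3), apply Cauchy's estimate to $u\mapsto G_\beta(uz)$ on $|u|=\kappa$. The homogeneous part of degree $l$ of $G_\beta$ is bounded by $\kappa^{-l}e^{\kappa^2\sigma|z|^2}\sup|G_\beta|e^{-\sigma|\cdot|^2}$. Now sum over $l>N$.

Part (4) is the polyanalytic Bargmann transform, cf.\ \cite{Abreu}. If $\overline{g(t)}=q(t)e^{-\pi|t|^2}$, put
$$
F(z,w)=e^{-\pi z\cdot z/2}\int f(t)\,q\big(t-\tfrac{z+w}2\big)e^{-\pi|t|^2+2\pi t\cdot z}\,dt .
$$
Then $V_gf(x,\omega)=e^{-\pi ix\cdot\omega-\pi|z|^2/2}F(z,\bar z)$, and Cauchy--Schwarz gives $|F_\beta(z)|\le C(1+|z|)^ke^{\pi|z|^2/2}$.
\end{proof}

\subsection{Exponential polynomials}\label{sec:exp}
We identify $\C^d$ with $\R^{2d}$ and call a lattice $\Lambda=B\Z^{2d}$ \emph{normalized} if $\|B-I\|_{\rm op}\le1/2$. For $j\in\Z^{2d}$ define $\mu_j\in\C^d$ and $e_j$ by
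$$
\im(By\cdot\bar\mu_j)=\pi\,y\cdot j\quad(y\in\R^{2d}),\qquad e_j(z)=e^{z\cdot\bar\mu_j}.
$$
Then $e_je_{j'}=e_{j+j'}$, and \emph{each $e_j$ is real on $\Lambda$}. Since $|\mu_j|=\pi|B^{-T}j|$, we have $2|j|\le|\mu_j|\le7|j|$.

Let $\Pi_m$ be the space of polynomials of degree at most $m$ in $z$ and at most $m$ in $\bar z$. It is invariant under translation and conjugation. For a polynomial or trigonometric polynomial $p$, let $|p|_1$ be the sum of the moduli of its coefficients. Since $|z||\mu|-\frac34\sigma|z|^2\le|\mu|^2/(3\sigma)$, we have
\begin{equation}\label{eq:single}
\|pe_j\|_\sigma\le C|p|_1e^{|\mu_j|^2/(3\sigma)},\qquad p\in\Pi_m,
\end{equation}
with $C=C(d,m,\sigma)$.

An \emph{exponential polynomial of order $m$} is a finite sum $P=\sum_jp_je_j$ with $p_j\in\Pi_m$. The $p_j$ are determined by $P$, and we put $|P|_1=\sum_j|p_j|_1$. We call $P$ \emph{real} if all $p_j$ are real-valued; in that case $P$ is real on $\Lambda$. The \emph{symbol} of $P$ is the trigonometric polynomial
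$$
\widehat P(\theta,\varphi)=\sum_jp_j(\cos2\pi\varphi)\,e^{2\pi ij\cdot\theta},\qquad\theta,\varphi\in(\R/\Z)^{2d}.
$$
Here the cosine acts coordinatewise and gives a point of $\R^{2d}=\C^d$. The map $P\mapsto\widehat P$ is linear and multiplicative. Since $p\mapsto p(\cos2\pi\varphi)$ is injective on the finite-dimensional space $\Pi_m$, the quantities $|\widehat P|_1$ and $|P|_1$ are comparable, with constants depending only on $d$ and $m$.

We use Mahler's inequality \cite{Mahler}. If the frequencies of a trigonometric polynomial $T$ lie in a box whose side lengths add up to $D$, then
\begin{equation}\label{eq:mahler}
2^{-D}|T|_1\le\exp\int\log|T|\le|T|_1,
\end{equation}
where the torus carries its Haar probability measure. Consequently, if $D$ is the sum of the partial degrees of a product $T_1T_2$ of polynomials, then
\begin{equation}\label{eq:gelfond}
|T_1|_1|T_2|_1\le2^D|T_1T_2|_1 .
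\end{equation}

\section{Main results}\label{sec:main}

\subsection{Identical spectrograms on parallel hyperplanes}
As in \cite{GL22}, the counterexamples are combinations of shifts of $\cR g$ with mutually conjugate coefficients.

\begin{proof}[Proof of Theorem \ref{thm:barrier}]
We may assume $g\ne0$. Write the set of hyperplanes as $\mathcal P=\{\zeta:[b,\zeta-\zeta_0]\in\Z\}$ with $b\ne0$, and let $\zeta_1,\dots,\zeta_N$ be the remaining points. Put $\widetilde Vf(\zeta)=\langle f,\rho(\zeta)g\rangle$ and
$$
u_l=e^{-\pi il[b,\zeta_0]}\rho(lb)\cR g,\qquad l=0,1,2,\dots
$$
Then
$$
\widetilde Vu_l(\zeta)=e^{\pi il[b,\zeta-\zeta_0]}\langle\rho(lb-\zeta)\cR g,g\rangle .
$$
This is real on $\mathcal P$, because $\rho(lb-\zeta)\cR$ is self-adjoint.

The $u_l$ are linearly independent. Otherwise a nonzero polynomial in $\rho(b)$ would annihilate $\cR g$, so $\rho(b)$ would have a unit eigenvector $u$. Then $|V_uu(lb)|=1$ for all $l$, whereas $V_uu$ vanishes at infinity.

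Choose real numbers $c_1,\dots,c_{N+1}$, not all zero, such that $v=\sum_{l=1}^{N+1}c_lu_l$ satisfies the $N$ real linear equations
$\im(\widetilde Vu_0\,\overline{\widetilde Vv})(\zeta_n)=0$. The functions $f_\pm=u_0\pm iv$ are linearly independent, and
$$
|V_gf_+|^2-|V_gf_-|^2=4\im(\widetilde Vu_0\,\overline{\widetilde Vv})
$$
vanishes on $\mathcal P\cup\{\zeta_1,\dots,\zeta_N\}$.
\end{proof}

\subsection{Functions that are real on a lattice}
We first show that a slowly growing function which is almost real on $\Lambda$ is close to a real exponential series. The use of Poisson summation follows Janssen's treatment of Gabor frame operators \cite{Janssen}.

\begin{lemma}\label{lem:real}
There is $c_0=c_0(d)>0$ such that the following holds for every normalized lattice $\Lambda$, every $m\ge1$ and every $0<\sigma\le c_0/m$, with $C=C(\Lambda,m,\sigma)$.
\begin{enumerate}
\item Every exponential polynomial $P$ of order $m$ satisfies $|P|_1\le C\|P\|_\sigma$.
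\item Let $F\in\cO_m$ with $\|F\|_\sigma<\infty$, and suppose that
$$
|F(\lambda)|\le Ye^{\sigma|\lambda|^2},\qquad|\im F(\lambda)|\le\varepsilon e^{\sigma|\lambda|^2}\qquad(\lambda\in\Lambda).
$$
Then there are real-valued $q_j\in\Pi_m$, $j\in\Z^{2d}$, such that
$$
\|q_je_j\|_{3\sigma}\le CYe^{-|j|^2/(8\sigma)},\qquad\Big\|F-\sum_jq_je_j\Big\|_{3\sigma}\le C\varepsilon .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: a Hilbert space.} Put $t=3\sigma$ and $d\gamma=(t/\pi)^de^{-t|z|^2}dz$. In this proof $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\gamma)$. Let $\cH$ be the closure in $L^2(\gamma)$ of the polynomials in $\cO_m$.

The complex Hermite polynomials $h_{\alpha\beta}$ \cite{Ito} are obtained by normalizing $(tz-\bar\partial)^\alpha(t\bar z-\partial)^\beta1$. They form an orthonormal basis of $L^2(\gamma)$ with $\overline{h_{\alpha\beta}}=h_{\beta\alpha}$, and $h_{\alpha\beta}(0)=0$ unless $\alpha=\beta$. Those with $|\beta|\le m$ span $\cH$, and those with $|\alpha|,|\beta|\le m$ span $\Pi_m$. The operator $\partial_l$ lowers $\alpha_l$ by one and multiplies by $\sqrt{t\alpha_l}$, and $\bar\partial_l$ acts in the same way on $\beta_l$. Hence, for $b\in\C^d$,
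\begin{equation}\label{eq:bernstein}
\|b\cdot\partial\|_{\Pi_m\to\Pi_m}\le|b|\sqrt{tm},\qquad\|b\cdot\bar\partial\|_{\cH\to\cH}\le|b|\sqrt{tm}.
\end{equation}

If $G\in\cO_m$ and $\|G\|_\sigma<\infty$, then $\|G\|\le C\|G\|_\sigma$. Moreover $G^{[N]}\to G$ in $L^2(\gamma)$, since homogeneous holomorphic polynomials of different degrees are orthogonal for the weights $|z^\beta|^2d\gamma$. Thus $G\in\cH$. It follows that the unitary operators
$$
W_bG(z)=G(z-b/t)\,e^{z\cdot\bar b-|b|^2/(2t)}
$$
preserve $\cH$. The product $W_bW_{b'}$ is a unimodular multiple of $W_{b+b'}$.

Evaluation at $0$ is bounded on $\cH$, because only finitely many basis vectors of $\cH$ are nonzero there. Applying this to $W_{-tz}\bar\partial^\beta G$, with $G$ a polynomial, gives $|\bar\partial^\beta G(z)|\le C\|G\|e^{t|z|^2/2}$. Taylor's formula for $w\mapsto G(z,w)$ at $w=\bar z$ now yields
\begin{equation}\label{eq:compare}
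\|G\|_{2\sigma}\le C\|G\| .
\end{equation}
By density, $\cH\subset\cO_m$ and \eqref{eq:compare} holds on $\cH$.

\textbf{Step 2: almost orthogonality.} For a polynomial $T$ and $u,v\in\C^d$,
$$
\int T(z,\bar z)e^{z\cdot v+\bar z\cdot u}\,d\gamma=e^{u\cdot v/t}\int T(z+u/t,\bar z+v/t)\,d\gamma .
$$
Indeed, this is a translation when $v=\bar u$, and both sides are entire in $(u,v)$. Put $\chi_b(z)=e^{z\cdot\bar b-\bar z\cdot b}$. For $p,q\in\Pi_m$ and polynomials $F,G\in\cH$ we obtain
\begin{align}
\langle W_bp,q\rangle&=e^{-|b|^2/(2t)}\langle e^{-b\cdot\partial/t}p,\,e^{b\cdot\partial/t}q\rangle,\label{eq:a}\\
\langle\chi_bF,G\rangle&=e^{-|b|^2/(2t)}\langle W_be^{\bar b\cdot\bar\partial/t}F,\,e^{-\bar b\cdot\bar\partial/t}G\rangle,\label{eq:b}\\
\int\chi_bFG\,d\gamma&=\int(W_bF)(W_bG)\,d\gamma .\label{eq:c}
\end{align}
For \eqref{eq:a}, apply the formula to the left side. For \eqref{eq:b}, apply it to both sides. For \eqref{eq:c}, substitute $z\mapsto z+b/t$ on the right.

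By \eqref{eq:bernstein}, for $b=\mu_j$ the forms \eqref{eq:a} and \eqref{eq:b} have norm at most
$$
\kappa_j=\exp\big(-|\mu_j|^2/(2t)+2|\mu_j|\sqrt{m/t}\,\big).
$$
We have $mt\le3c_0$ and $|\mu_j|\ge2|j|$. If $c_0\le1/48$, then $\kappa_j\le e^{-|j|^2/(3c_0)}$. Fix $c_0$ so small that also $\sum_{j\ne0}\kappa_j\le1/2$.

Let $\mathcal V_j=\Pi_me_j=W_{\mu_j}\Pi_m$, and let $\pi_j$ be the orthogonal projection onto $\mathcal V_j$. By \eqref{eq:a} and Schur's test,
\begin{equation}\label{eq:riesz}
\tfrac12\sum_j\|G_j\|^2\le\Big\|\sum_jG_j\Big\|^2\le\tfrac32\sum_j\|G_j\|^2,\qquad G_j\in\mathcal V_j .
\end{equation}
By duality, $\sum_j\|\pi_jF\|^2\le\frac32\|F\|^2$. Also $\|pe_j\|=e^{|\mu_j|^2/(6\sigma)}\|p(\cdot+\mu_j/t)\|$ for $p\in\Pi_m$. Translating $p$ costs at most a factor $C(1+|\mu_j|)^{2m}$, so
\begin{equation}\label{eq:coeff}
|p|_1\le Ce^{-|\mu_j|^2/(7\sigma)}\|pe_j\| .
\end{equation}
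Part (1) follows from \eqref{eq:riesz}, \eqref{eq:coeff} and $\|P\|\le C\|P\|_\sigma$.

\textbf{Step 3: Poisson summation.} Let $\nu=|\det B|(t/\pi)^d\sum_{\lambda\in\Lambda}e^{-t|\lambda|^2}\delta_\lambda$, and write $\|\cdot\|_\nu$ for the norm of $L^2(\nu)$. The $\chi_{\mu_j}$ are exactly the characters of $\C^d/\Lambda$. Hence $\int T\,d\nu=\sum_j\int\chi_{\mu_j}T\,d\gamma$ for every polynomial $T$. Taking $T=|F|^2$ and using \eqref{eq:b} gives
\begin{equation}\label{eq:sampling}
\tfrac12\|F\|^2\le\|F\|_\nu^2\le\tfrac32\|F\|^2 .
\end{equation}
Since $\overline{h_{\alpha\beta}}=h_{\beta\alpha}$, we have $\int FG\,d\gamma=\int(\pi_0F)(\pi_0G)\,d\gamma$ for $F,G\in\cH$. Also $\|\pi_0W_{\mu_j}F\|=\|\pi_{-j}F\|$. Taking $T=FG$ and using \eqref{eq:c} therefore gives
\begin{equation}\label{eq:bilinear}
\Big|\int FG\,d\nu\Big|\le\sum_j\|\pi_jF\|\,\|\pi_jG\| .
\end{equation}
Both \eqref{eq:sampling} and \eqref{eq:bilinear} extend from polynomials to $\cH$ by continuity.

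\textbf{Step 4: proof of (2).} By \eqref{eq:riesz} we can write $F=F_0+Q+iQ'$. Here $F_0\in\cH$ is orthogonal to every $\mathcal V_j$, while $Q=\sum q_je_j$ and $Q'=\sum q_j'e_j$ converge in $\cH$ and have real-valued $q_j,q_j'\in\Pi_m$. (Taking real or imaginary parts of $p$ does not increase $\|pe_j\|$.)

On $\Lambda$ we have $\bar F=\bar F_0+Q-iQ'$. By \eqref{eq:bilinear}, $\int F_0G\,d\nu=0$ for all $G\in\cH$. Hence
$$
\int F_0\,(\bar F-F)\,d\nu=\|F_0\|_\nu^2,
$$
which gives $\|F_0\|_\nu\le2\|\im F\|_\nu$. Since $Q'=\im F-\im F_0$ on $\Lambda$, it follows that $\|F-Q\|_\nu\le5\|\im F\|_\nu\le C\varepsilon$, and that $\|Q\|_\nu\le6\|F\|_\nu\le CY$.

Now \eqref{eq:sampling} and \eqref{eq:compare} give $\|F-Q\|_{3\sigma}\le C\varepsilon$. By \eqref{eq:sampling}, \eqref{eq:riesz}, \eqref{eq:coeff} and \eqref{eq:single},
$$
\|q_je_j\|_{3\sigma}\le CYe^{-(\frac17-\frac19)|\mu_j|^2/\sigma}\le CYe^{-|j|^2/(8\sigma)}.\qedhere
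$$
\end{proof}

\subsection{Quotients that are real on a periodic set}
In this subsection $\Lambda$ is normalized, $K\ge1$ is a parameter, and $n$ is an integer tending to infinity. We use two kinds of constants, both of which may change from line to line:
\begin{itemize}
\item $A$ depends only on $d$, and in particular not on $K$;
\item $C$ may depend on all the data except $n$.
\end{itemize}
Given $K$, the next proposition supplies numbers $\eta,\xi\in(0,1/4]$ that depend only on $d$ and $K$. Given also $k\ge0$, we put
$$
m=\lceil(k+1)/\eta\rceil,\qquad s=\frac{c_0}{40m},\qquad\Theta=\frac{n^2}s .
$$
Inequalities are asserted for all sufficiently large $n$. Thus factors $Ce^{Cn}$ can be absorbed into $e^{\Theta}$. For example, if $P=\sum_{j\in\{0,\dots,n\}^{2d}}p_je_j$ has order $m$ and $|P|_1=1$, then \eqref{eq:single} gives
\begin{equation}\label{eq:Psize}
\|P\|_{s/4}\le Ce^{132d\Theta}\le e^{A\Theta}.
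\end{equation}

We begin by constructing such a $P$ which is almost divisible by a given function. As with auxiliary functions in transcendence theory, it comes from a count of dimensions.

\begin{proposition}\label{prop:aux}
The numbers $\eta,\xi$ can be chosen so that the following holds. Let $0\ne V\in\cO_k$ with $\|V\|_{\xi s}<\infty$. For all large $n$ there are a real exponential polynomial $P=\sum_{j\in\{0,\dots,n\}^{2d}}p_je_j$ of order $m$ and a polynomial $M\in\cO_{m-k}$ such that
$$
|P|_1=1,\qquad\|P-VM\|_{2s}\le e^{-K\Theta}.
$$
\end{proposition}

\begin{proof}
Put $K_1=2(K+132d+1)$. Choose $\eta$, and then $\xi$, so that
$$
4d\eta\,(80K_1/c_0)^d<1,\qquad\xi^{\eta/2}\le e^{-11d-1}.
$$
Let $N=\lceil K_1\Theta\rceil$ and $l=\lfloor\eta N\rfloor$. For large $n$ we have $V^{[l]}\ne0$.

\textbf{Step 1: counting dimensions.} Let $\mathcal X(N,m)$ be the space of polynomials of degree at most $N$ in $z$ and at most $m$ in $\bar z$. Its complex dimension is $\binom{N+d}d\binom{m+d}d$. The subspace $V^{[l]}\mathcal X(N-l,m-k)$ has dimension $\binom{N-l+d}d\binom{m-k+d}d$. The ratio of the two dimensions is at least $(1-l/N)^d(1-k/m)^d\ge1-2d\eta$. Moreover $N+d\le2K_1\Theta=80K_1mn^2/c_0$. Hence the real codimension of the subspace is at most
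$$
4d\eta\,\frac{(80K_1mn^2/c_0)^d}{d!}\binom{m+d}d<(n+1)^{2d}\binom{m+d}d^2 .
$$
The right side is the real dimension of the space of real exponential polynomials of order $m$ with $j\in\{0,\dots,n\}^{2d}$. Therefore one of them satisfies
$$
|P|_1=1,\qquad P^{[N]}=V^{[l]}M\quad\text{for some }M\in\mathcal X(N-l,m-k).
$$

\textbf{Step 2: the size of $M$.} Put $r=\sqrt{N/s}\ge1$. For a polynomial $T$ let $|T|_{(r)}=|T(rz,w)|_1$. Since $|z^\alpha|e^{-s|z|^2}\le r^{|\alpha|}$ for $|\alpha|\le N$, we have $\|M\|_s\le|M|_{(r)}$.

The $\ell^1$-norm of each $\mu_j$ occurring in $P$ is at most $10dn$, and $rn=\sqrt{N\Theta}\le N$. Hence $|P^{[N]}|_{(r)}\le r^me^{10dN}$. A fixed nonzero Taylor coefficient of $V$ shows that $|V^{[l]}|_{(r)}\ge1/C$. By \eqref{eq:gelfond},
$$
\|M\|_s\le C\,2^{d(N+m)}r^me^{10dN}\le Ce^{11dN}.
$$

\textbf{Step 3: the error.} We have $P-VM=(P-P^{[N]})-(V-V^{[l]})M$. Apply Lemma \ref{lem:norms}(3) to $P$ with $\kappa=2$ and to $V$ with $\kappa=\xi^{-1/2}$. Together with \eqref{eq:Psize}, this gives
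$$
\|P-VM\|_{2s}\le C2^{-N}e^{132d\Theta}+C\xi^{\eta N/2}e^{11dN}\le Ce^{-(K+1)\Theta}\le e^{-K\Theta}.\qedhere
$$
\end{proof}

If $U/V$ is real on the lattice, then the same multiplier $M$ also works for $U$.

\begin{proposition}\label{prop:pair}
Let $U,V\in\cO_k$ have finite norms $\|\cdot\|_{\xi s/2}$, with $V\ne0$, and let $a=By$. Suppose that
\begin{equation}\label{eq:hyp}
U(z)\overline{V(z)}\in\R,\qquad|U(z)|\le C(1+|z|)^{2d+1}|V(z)|\qquad(z\in a+\Lambda).
\end{equation}
For all large $n$ there are a polynomial $M\in\cO_{m-k}$ and exponential polynomials $P=\sum p_je_j$ and $Q=\sum q_je_j$ of order $m$ such that:
\begin{enumerate}
\item $\|P-VM\|_{10s}+\|Q-UM\|_{10s}\le e^{(1-K)\Theta}$;
\item $\|P\|_{10s}+\|Q\|_{10s}\le e^{A\Theta}$ and $|P|_1\ge e^{-Cn}$;
\item $p_j=q_j=0$ for $|j|>A\sqrt K\,n$;
\item $e^{\pi iy\cdot j}p_j$ and $e^{\pi iy\cdot j}q_j$ are real-valued for all $j$.
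\end{enumerate}
If $a=0$, then $P$ is the function of Proposition \ref{prop:aux}.
\end{proposition}

\begin{proof}
\textbf{Case 1: $a=0$.} In this case we only use that the norms $\|\cdot\|_{\xi s}$ are finite. Take $P$ and $M$ from Proposition \ref{prop:aux}. By \eqref{eq:Psize}, $\|VM\|_{2s}\le e^{A\Theta}$.

By \eqref{eq:hyp}, for $\lambda\in\Lambda$ we have $U(\lambda)=c_\lambda V(\lambda)$ with $c_\lambda\in\R$ and $|c_\lambda|\le C(1+|\lambda|)^{2d+1}$. Since $P(\lambda)$ is real,
$$
(UM)(\lambda)=c_\lambda(VM)(\lambda),\qquad\im(UM)(\lambda)=c_\lambda\im(VM-P)(\lambda).
$$
Thus Lemma \ref{lem:real}(2) applies to $F=UM\in\cO_m$ with $\sigma=3s$, $Y=e^{A\Theta}$ and $\varepsilon=Ce^{-K\Theta}$. It gives real-valued $q_j$ with
$$
\Big\|UM-\sum_jq_je_j\Big\|_{9s}\le Ce^{-K\Theta},\qquad\|q_je_j\|_{9s}\le e^{A\Theta-|j|^2/(24s)}.
$$
For a suitable $A'=A'(d)$, the terms with $|j|>A'\sqrt K\,n$ have total norm at most $e^{-K\Theta}$. Let $Q$ be the sum of the other terms. This proves (1)--(4), even with $9s$ in place of $10s$ and with the bound $Ce^{-K\Theta}$ in (1).

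\textbf{Case 2: general $a$.} Apply Case 1 to $U(\cdot+a)$ and $V(\cdot+a)$, and translate back using Lemma \ref{lem:norms}(2). The coefficient $p_j$ becomes
$$
p_j(\cdot-a)\,e^{-\operatorname{Re}(a\cdot\bar\mu_j)}e^{-\pi iy\cdot j},
$$
and likewise for $q_j$. This gives (4), and it changes $|P|_1$ by a factor of at most $e^{Cn}$.
\end{proof}

We can now prove the function-theoretic form of the main theorem.

\begin{theorem}\label{thm:rigid}
There is $c_1=c_1(d)>0$ with the following property. Let $\Lambda$ be normalized, and let $\cS\subset\C^d$ be a $\Lambda$-periodic set that is not contained in a set of shifted parallel hyperplanes. Let $U,V\in\cO_k$ satisfy $\|U\|_\tau+\|V\|_\tau<\infty$ for $\tau=c_1/(k+1)$. If $U\bar V$ is real on $\cS$, then it is real on $\C^d$.
\end{theorem}

\begin{proof}
Let $K$ be large in terms of $d$, as required in Steps 2 and 5, and put $c_1=\xi\eta c_0/320$. Then $\tau\le\xi s/4$. Suppose that $\im(U\bar V)\not\equiv0$.

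\textbf{Step 1: reductions.} After a translation we may assume that $0\in\cS$ and that $U,V$ have finite norms $\|\cdot\|_{\xi s/2}$. The hypothesis on $\cS$ provides, for each $j\in\Z^{2d}\setminus\{0\}$, a point
$$
a_j=By_j\in\cS\quad\text{with}\quad j\cdot y_j\notin\Z .
$$
Put $a_0=y_0=0$.

For each $j$ the series $\sum_{z\in a_j+\Lambda}(1+|z|)^{-2d-1}$ converges. By the Borel--Cantelli lemma, almost every $c\in\R$ has the following property for every $j$. Among the points $z\in a_j+\Lambda$ with $U(z)\ne0$, the number $|c+V(z)/U(z)|$ is never zero, and it is smaller than $(1+|z|)^{-2d-1}$ only finitely often. Replace $V$ by $V+cU$. This does not change $\im(U\bar V)$, so $V\neq 0$, and now \eqref{eq:hyp} holds for every $a=a_j$.

\textbf{Step 2: the symbols converge.} From now on $n$ runs through the powers of two. Let $(M,P,Q)$ and $(M',P',Q')$ be given by Proposition \ref{prop:pair} for $(a,n)$ and $(a',n')$, where $a,a'\in\{a_j\}$ and $n'\in\{n,2n\}$. The identity
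$$
QP'-Q'P=(Q-UM)P'+UM(P'-VM')-(Q'-UM')P-UM'(P-VM)
$$
gives $\|QP'-Q'P\|_{20s}\le e^{(A-K)\Theta}$. This exponential polynomial has order $2m$, and $20s=c_0/(2m)$. By Lemma \ref{lem:real}(1),
\begin{equation}\label{eq:cross}
\sup|\widehat Q\widehat{P'}-\widehat{Q'}\widehat P|\le e^{(A-K)\Theta}.
\end{equation}

By \eqref{eq:mahler}, the nonnegative function $\log(|\widehat P|_1/|\widehat P|)$ has integral at most $Cn$. By Markov's inequality it is at most $\Theta/2$ outside a set of measure $C/n$. Since $|\widehat P|_1\ge e^{-Cn}$, we have $|\widehat P|\ge e^{-\Theta}$ outside that set. The same argument applies to $P'$. So the functions $\Phi_{a,n}=\widehat Q/\widehat P$ satisfy
$$
|\Phi_{a,n}-\Phi_{a',n'}|\le e^{(A-K)\Theta}\quad\text{outside a set of measure }C/n .
$$
Take $K\ge A+1$. The sum of $1/n$ over the powers of two is finite. Hence, for each $a$, the sequence $\Phi_{a,n}$ converges almost everywhere to a finite limit $\Phi$, and \emph{this limit does not depend on $a$}. Summing the estimates also gives
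\begin{equation}\label{eq:rate}
|\Phi_{0,n}-\Phi|\le e^{(A-K)\Theta}\quad\text{outside a set of measure }C/n .
\end{equation}

\textbf{Step 3: reflections.} For $a=By$, Proposition \ref{prop:pair}(4) gives
$\overline{\widehat P(\theta,\varphi)}=\widehat P(y-\theta,\varphi)$, and the same holds for $\widehat Q$. In the limit,
$$
\Phi(y_j-\theta,\varphi)=\overline{\Phi(\theta,\varphi)}=\Phi(-\theta,\varphi)\quad\text{almost everywhere.}
$$
Thus $\Phi$ is invariant under every translation $\theta\mapsto\theta+y_j$. For $j\ne0$ we have $e^{2\pi ij\cdot y_j}\ne1$, so the $j$-th Fourier coefficient in $\theta$ of the bounded function $\Phi/(1+|\Phi|)$ vanishes. Therefore $\Phi$ agrees almost everywhere with a function of $\varphi$ alone.

\textbf{Step 4: back to the coefficients.} For the rest of the proof let $M,P,Q$ belong to $a=0$. Consider the trigonometric polynomial
\begin{align*}
\Delta(\theta,\theta',\varphi)&=\widehat Q(\theta,\varphi)\widehat P(\theta',\varphi)-\widehat Q(\theta',\varphi)\widehat P(\theta,\varphi)\\
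&=\sum_{j,j'}(q_jp_{j'}-q_{j'}p_j)(\cos2\pi\varphi)\,e^{2\pi i(j\cdot\theta+j'\cdot\theta')}.
\end{align*}
Its degree is at most $Cn$. By Lemma \ref{lem:real}(1), $|\Delta|\le e^{A\Theta}$ everywhere. We also have
$$
\Delta=\widehat P(\theta,\varphi)\widehat P(\theta',\varphi)\big(\Phi_{0,n}(\theta,\varphi)-\Phi_{0,n}(\theta',\varphi)\big).
$$
By \eqref{eq:rate} and Step 3, $|\Delta|\le e^{(A-K)\Theta}$ on a set of measure at least $1/2$. Hence $\int\log|\Delta|\le(A-K/2)\Theta$, and \eqref{eq:mahler} gives
\begin{equation}\label{eq:minors}
\sum_{j,j'}|q_jp_{j'}-q_{j'}p_j|_1\le e^{(A-K/2)\Theta}.
\end{equation}

\textbf{Step 5: the contradiction.} We regard all functions as entire functions of $(z,w)\in\C^{2d}$ and put $G^*(z,w)=\overline{G(\bar w,\bar z)}$. The function $Z=UV^*-U^*V$ does not depend on $n$. It is not identically zero, since $Z(z,\bar z)=2i\im(U\bar V)(z)$. We estimate $ZPP^*$ from below and from above.

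By Lemma \ref{lem:real}(1), $\|P\|_s\ge1/C$. So $|P_\beta(z_0)|e^{-s|z_0|^2}\ge1/C$ for some $\beta$ and $z_0$. By \eqref{eq:Psize}, this quantity is at most $e^{A\Theta-s|z_0|^2/2}$. Hence $|z_0|\le r/2$, where $r=A''n/s$ and $A''$ depends only on $d$. By Cauchy's estimate there is $w_0$ in the closed unit polydisc with $|P(z_0,w_0)|\ge1/C$.

Let $D\subset\C^{2d}$ be the closed polydisc of radius $r$ about the origin. Both $sr^2$ and $nr$ are at most $A\Theta$. In particular,
\begin{equation}\label{eq:polydisc}
\sup_D|G^*|=\sup_D|G|\le e^{A\Theta}\|G\|_{10s},\qquad G\in\cO_m .
\end{equation}
Let $J(G)$ be the mean of $\log|G|$ over the distinguished boundary of $D$. These means increase with the radius, so $J(Z)\ge-C$. Choose $h=A\Theta$ with $\log|P|\le h$ on $D$. The Poisson kernel of $D$ at $(z_0,w_0)$ is at least $9^{-d}$. Since $\log|P|$ is subharmonic in each variable,
$$
h-\log|P(z_0,w_0)|\ge9^{-d}\big(h-J(P)\big).
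$$
Thus $J(P^*)=J(P)\ge-A\Theta$, and
\begin{equation}\label{eq:lower}
J(ZPP^*)\ge-A\Theta .
\end{equation}

For the upper bound put $E=UP-VQ=U(P-VM)-V(Q-UM)$. By \eqref{eq:polydisc} and Proposition \ref{prop:pair}(1), $\sup_D|E|\le e^{(A-K)\Theta}$. We have
$$
ZPP^*=VV^*(QP^*-Q^*P)+EV^*P^*-E^*VP .
$$
Since the $p_j$ and $q_j$ are real-valued,
$$
(QP^*-Q^*P)(z,w)=\sum_{j,j'}(q_jp_{j'}-q_{j'}p_j)(z,w)\,e^{z\cdot\bar\mu_j+w\cdot\mu_{j'}} .
$$
By Proposition \ref{prop:pair}(3), the exponentials in this sum are bounded on $D$ by $e^{A\sqrt K\Theta}$. Together with \eqref{eq:minors} and \eqref{eq:polydisc}, this yields
$$
\sup_D|ZPP^*|\le e^{(A\sqrt K-K/2)\Theta}.
$$
Comparison with \eqref{eq:lower} gives $K/2\le A\sqrt K+A$. Since $A$ depends only on $d$, this is false for a sufficiently large $K=K(d)$.
\end{proof}

\subsection{Consequences for STFT phase retrieval}

\begin{proof}[Proof of Theorem \ref{thm:main}]
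Clearly (2) implies (3), and (3) implies (1) by Theorem \ref{thm:barrier}. Put $c_d=\sqrt{c_1/(16d)}$ and assume (1). Let $|V_gf|=|V_gh|$ on $\cS'$. We identify $(x,\omega)$ with $x-i\omega$, and let $F,H\in\cO_k$ correspond to $f,h$ as in Lemma \ref{lem:norms}(4).

Put $\delta=2\sqrt{2d}\,\rad(\cL)$. Take $\delta$ times each standard basis vector of $\R^{2d}=\C^d$, and choose a point of $\cL$ within distance $\rad(\cL)$ of it. These points are the columns of a matrix $\delta B$ with $\|B-I\|_{\rm op}\le1/2$. So $\Lambda=B\Z^{2d}$ is normalized, and $\delta^{-1}\cS$ is $\Lambda$-periodic.

Let $T\ne0$ be a holomorphic polynomial that vanishes on the finite set $\cS\setminus\cS'$, and define
$$
U(z)=i\big(T(F+H)\big)(\delta z),\qquad V(z)=\big(T(F-H)\big)(\delta z).
$$
These functions lie in $\cO_k$ and have finite norms $\|\cdot\|_{2\delta^2}$, where $2\delta^2\le c_1/(k+1)$. Moreover,
$$
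\im(U\bar V)(z)=\big(|T|^2(|F|^2-|H|^2)\big)(\delta z)
$$
vanishes on $\delta^{-1}\cS$. By Theorem \ref{thm:rigid} it vanishes identically. Hence $|V_gf|=|V_gh|$ on $\R^{2d}$, and $f\sim h$ by Section \ref{sec:basic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The set $\cL\cup(a+\cL)$ contains $0$. It therefore lies in a set of shifted parallel hyperplanes if and only if some $v\ne0$ satisfies $v\cdot\cL\subset\Z$ and $v\cdot a\in\Z$. This means that $v=L^{-T}j$ for some $j\in\Z^{2d}\setminus\{0\}$ with $j\cdot y\in\Z$. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:windows}]
One window never suffices, by Theorem \ref{thm:barrier}. Since $|V_{\rho(a)g}f(\zeta)|=|V_gf(\zeta+a)|$, the two windows $g$ and $\rho(a)g$ suffice whenever $(g,\cL\cup(a+\cL))$ is a uniqueness pair. Theorem \ref{thm:two} provides such pairs with $g$ the Gaussian.
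\end{proof}

\section{Conclusions and open problems}\label{sec:conclusion}

\subsection{Comparison to previous work}
The barrier was found for the Gaussian by Alaifari and Wellershoff \cite{AW}, and for all windows in \cite{GL22}. In higher dimensions, \cite{GL23} treats symplectic images of $\R^d\times\Lambda$, where $\Lambda\subset\R^d$ is a lattice, and hence symplectic images of separable lattices. Theorem \ref{thm:barrier} is an elementary extension of that construction. The main contribution of the present paper is its converse.

Discrete uniqueness sets for a single window include square-root lattices \cite{GL25} and unions of three perturbed lattices \cite{GLRfock}. Neither kind is uniformly discrete. The closest result is that of de Dios Pont, Greilhuber, Liehr and Taylor \cite{DGLT}. They answered \cite[Problem 4.2]{GL22} by proving that uniformly discrete uniqueness sets exist for the windows in $\mathcal G_k$. Their sets come from a random selection on a sequence of annuli. Their proof, like ours, plays a truncation error against an exponential loss in a polynomial inequality.

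Theorem \ref{thm:two} gives, for the same windows, uniformly discrete sets that are explicit and periodic, and Theorem \ref{thm:main} identifies all periodic uniqueness sets with a fine period lattice. Such a set can be arbitrarily close to a lattice. It suffices to move the points of a fine lattice $\delta\Z^{2d}$ that have odd first index by one generic vector, however short. In one respect \cite{DGLT} is stronger: its separation constant is explicit and independent of $k$, whereas our spacing is of order $(k+1)^{-1/2}$ and we have not computed $c_d$.

For $d=1$, Grohs, Liehr and Rathmair \cite{GLRmulti} proved lattice uniqueness with four windows. Sun and Zhou \cite{SZ} recently found the optimal density for those windows. Chen, Lu, Sun and Zhao \cite{CLSZ} use two compactly supported windows, which requires a restriction of the signal class. Corollary \ref{cor:windows} reaches the minimal number of windows on all of $\ltd$, at the price of a denser lattice than in \cite{GLRmulti,SZ}.

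Composing reflections to obtain an irrational rotation or translation is a known device when the modulus of an entire function is given on whole lines; see Jaming \cite{Jaming} and Wellershoff \cite{Wel}. The Schwarz reflection principle used there is not available on a discrete set. Propositions \ref{prop:aux} and \ref{prop:pair} provide a substitute for it.

\subsection{Open problems}
Some density condition is needed in Theorem \ref{thm:main}, since on a sparse set even the complex samples of the Gaussian STFT fail to determine the signal. Our proof gives no useful information on the threshold.

\begin{problem}
For $d=1$ and the Gaussian window, how dense must $\cL$ be for the conclusion of Theorem \ref{thm:two} to hold?
\end{problem}

\begin{problem}
Does Theorem \ref{thm:main} hold with a bound on $\rad(\cL)$ that is independent of $k$? Does it hold for windows other than Gaussians times polynomials?
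\end{problem}

We do not settle \cite[Problem 4.1]{GL22}, which concerns real-valued signals. That problem leads to the union of a lattice and its mirror image, and in the undecided cases this union is not periodic.

\end{document}
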